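\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\Vir}{\mathcal{V}ir}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fgl}{\mathfrak{gl}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
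\title[Harish-Chandra modules over full toroidal Lie algebras]
{A short proof of the classification of irreducible Harish-Chandra modules over full toroidal Lie algebras and higher-dimensional Virasoro algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pal's classification of the irreducible Harish-Chandra modules over full toroidal Lie algebras and higher-dimensional Virasoro algebras. Each such module is either a quotient of a module of tensor fields on a torus or a module of the highest weight type. For modules with unbounded multiplicities, we find the highest weight direction by a convexity argument applied to the module and to its dual. The argument is the same in every rank and uses no earlier classification. Modules with bounded multiplicities are reduced to two known theorems on the Lie algebra of vector fields, by means of the fact that derivations preserve nilpotency in a commutative algebra.
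\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Affine Lie algebras and the Virasoro algebra are central extensions of the Lie algebras of currents and of vector fields on a circle. On a torus of dimension $n+1\geqslant 2$, the one-dimensional centre is replaced by the infinite-dimensional space $\cZ$ of $1$-forms modulo exact forms, on which vector fields act non-trivially. Extending the Lie algebra $\cW_{n+1}$ of vector fields by $\cZ$ gives the higher-dimensional Virasoro algebra $\Vir$, which goes back to Eswara Rao and Moody \cite{EM}. Adjoining currents with values in a simple Lie algebra $\fg$ gives the full toroidal Lie algebra $\tau$.

The basic modules for these algebras are the Harish-Chandra modules, that is, the weight modules with finite multiplicities. Those with bounded multiplicities are called cuspidal. Mathieu \cite{M} classified the irreducible Harish-Chandra modules over the Virasoro algebra, and Lu and Zhao \cite{LZ} did so for the higher rank Virasoro algebras. Building on \cite{LZ}, Mazorchuk and Zhao \cite{MZ} showed that the non-cuspidal ones over $\cW_{n+1}$ are of the highest weight type. Billig and Futorny \cite{BF} then determined the cuspidal ones. At non-zero level, $\Vir$-modules were classified by Jiang and Jiang \cite{JJ}, and highest weight type $\tau$-modules by Billig \cite{B}.

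The complete classification for $\tau$ and $\Vir$, which settles a conjecture of Eswara Rao, is due to Pal \cite{P}. For cuspidal modules, his proof removes $\cZ$ by separate arguments for the two algebras and then extends the differentiators and $A$-covers of \cite{BF} to currents. For the other modules it follows \cite{LZ}: a detailed analysis in rank two is succeeded by an induction on the rank. We know of no other proof. The later papers \cite{Mu1,Mu2} on related algebras use Pal's theorem or adapt the same methods.

The purpose of this paper is to prove Pal's theorems (Theorems \ref{main1} and \ref{main2}) more simply. There are two independent parts.

Suppose first that $V$ is not cuspidal. We show that the degrees $s$ for which $\tau_s$ kills some non-zero vector lie in a half-space $f\geqslant0$. Hence multiplicities can drop by at most a fixed factor as $f$ decreases. The same statement for the dual module shows that $f$ is bounded above on the weights of $V$. A family of commuting vector fields then forces $f$ to be rational, and so $V$ is of the highest weight type.

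Suppose next that $V$ is cuspidal. An abelian ideal of $\tau$ generates a commutative algebra of operators on $V$, in which every element of degree zero is a scalar plus a nilpotent. Differentiating one quadratic element shows that $\cZ$ acts as zero. The same observation shows that the currents of a Cartan subalgebra either vanish or generate a Laurent polynomial algebra. The top of a highest weight type module is a cuspidal module over a full toroidal algebra with reductive coefficients, so it needs no separate treatment.

We quote two results, both about the Lie algebra of vector fields alone and both also used in \cite{P}. They are the classification of its irreducible modules with a compatible action of functions \cite{E,B2}, and that of its irreducible cuspidal modules \cite{BF}. They are stated in Subsection \ref{known} and used only in Section \ref{cusp}. No result of \cite{P}, \cite{LZ} or \cite{MZ} is used.

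Several ideas come from earlier work. Producing a vector killed by many root spaces through a dimension count, and spreading this property over the module, is the method of generalized highest weight vectors in \cite{M,LZ,MZ,P}. Convex separation is applied to supports of modules in \cite{MZ}. The local nilpotency argument in Lemma \ref{comm}, and the strategy of showing that an abelian ideal acts nilpotently or associatively, appear in \cite{GLZ} and \cite{P}. Lemma \ref{diff} is standard differential algebra. Lemma \ref{growth} is the kind of computation made for Verma modules over the twisted Heisenberg--Virasoro algebra in \cite{B3}. What we believe to be new is the route through Propositions \ref{half} and \ref{above}, and the short arguments for Theorem \ref{centre} and Propositions \ref{abelian} and \ref{rational}.

\smallskip
\noindent\textbf{Organization of the paper.} Section \ref{prelim} fixes notation and states the two quoted theorems. Section \ref{cusp} classifies the irreducible cuspidal modules. Section \ref{hw} introduces the modules of the highest weight type, and Section \ref{noncusp} shows that they account for all non-cuspidal modules. The classification theorems are assembled in Section \ref{final}.

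\section{Notation and Preliminaries}\label{prelim}

The ground field is $\CC$. We write $e_i$ for the standard basis vectors of $\ZZ^\ell$, and put $u\cdot v=\sum u_iv_i$ and $|r|=\sum|r_i|$.

\subsection{The Lie Algebras}
Let $\ell\geqslant1$, and let $\fa$ be a finite-dimensional reductive Lie algebra with a symmetric invariant bilinear form $(\cdot|\cdot)$. Let $A$ be the algebra of Laurent polynomials in $\ell$ variables $t_i$. Put $d_i=t_i\,\partial/\partial t_i$ and $\cW=\cW_\ell=\bigoplus_iAd_i$. Let $\cZ$ be spanned by the symbols $t^rK_i$ $(r\in\ZZ^\ell)$, subject to the relations $\sum_ir_it^rK_i=0$. For $x\in\fa$ and $u\in\CC^\ell$ write
\[
x(r)=x\otimes t^r,\qquad D(u,r)=\sum_iu_it^rd_i,\qquad K(u,r)=\sum_iu_it^rK_i .
\]
Fix $\nu_1,\nu_2\in\CC$. The Lie algebra $\tau(\fa,\ell)=(\fa\otimes A)\oplus\cZ\oplus\cW$ has the following brackets: $\cZ$ commutes with $(\fa\otimes A)\oplus\cZ$, and
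\begin{align}
[x(r),y(s)]&=[x,y](r+s)+(x|y)K(r,r+s),\label{b1}\\
[D(u,r),x(s)]&=(u\cdot s)\,x(r+s),\label{b2}\\
[D(u,r),K(v,s)]&=(u\cdot s)K(v,r+s)+(u\cdot v)K(r,r+s),\label{b3}\\
[D(u,r),D(v,s)]&=(u\cdot s)D(v,r+s)-(v\cdot r)D(u,r+s)\label{b4}\\
&\quad+\big(\nu_2(u\cdot r)(v\cdot s)-\nu_1(u\cdot s)(v\cdot r)\big)K(r,r+s).\notag
\end{align}
Its quotient by the ideal $\cZ$ is $\cW\ltimes(\fa\otimes A)$.

Throughout, $n\geqslant1$, $\fg$ is reductive and $\tau=\tau(\fg,n+1)$, with variables $t_0,\dots,t_n$. For simple $\fg$ this is the \emph{full toroidal Lie algebra} with cocycle $\nu_1\phi_1+\nu_2\phi_2$, in the notation of \cite{P}. For $\fg=0$ it is the \emph{higher-dimensional Virasoro algebra} $\Vir$. The algebra $\tau=\bigoplus_r\tau_r$ is graded by $\Gamma=\ZZ^{n+1}$, and $\dim\tau_r\leqslant N:=\dim\fg+2n+2$.

\begin{lem}\label{bracket}
If $r\neq s$, then $[\tau_r,\tau_s]=\tau_{r+s}$.
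\end{lem}
\begin{proof}
We may assume $s\neq0$. By \eqref{b2}, $[\tau_r,\tau_s]$ contains $\fg\otimes t^{r+s}$. Since $n\geqslant 1$, there are $u,v$ with $u\cdot s=0$ and $u\cdot v=1$, so it contains $K(r,r+s)$ by \eqref{b3}. Taking $u\cdot s=1$ in \eqref{b3} now gives every $K(v,r+s)$. Finally, \eqref{b4} with $v=u$ gives $D(u,r+s)$ whenever $u\cdot(s-r)\neq0$, and these $u$ span $\CC^{n+1}$.
\end{proof}

\subsection{Change of Co-ordinates}
Each $B\in GL(n+1,\ZZ)$ defines an automorphism of $\tau$ by
\[
x(r)\mapsto x(Br),\qquad K(u,r)\mapsto K(Bu,Br),\qquad D(u,r)\mapsto D((B^{t})^{-1}u,Br).
\]
We write $V^B$ for the twist of a module $V$ by this automorphism.

\subsection{Harish-Chandra Modules}
A module $V$ over $\tau(\fa,\ell)$ is a \emph{Harish-Chandra module} if it is the direct sum of the weight spaces
\[
V_\mu=\{v\in V: d_iv=\mu_iv\text{ for all }i\}\qquad(\mu\in\CC^\ell)
\]
and these are finite-dimensional. It is \emph{cuspidal} if their dimensions are bounded. The same terms apply to modules over quotients of $\tau(\fa,\ell)$. The weights of an irreducible Harish-Chandra module lie in one coset of $\ZZ^\ell$.

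We use the following standard construction twice. Let $\cL$ be a Lie algebra, and let $e\in\cL$ be such that $\ad e$ is diagonalizable with integer eigenvalues. Write $\cL=\cL^-\oplus\cL^0\oplus\cL^+$ according to the sign of the eigenvalue. Let $X$ be an irreducible $\cL^0$-module on which $e$ is a scalar, and let $\cL^+$ act on $X$ as zero. Then $U(\cL)\otimes_{U(\cL^0\oplus\cL^+)}X$ has a unique irreducible quotient $L(X)$.

\begin{lem}\label{top}
Let $V$ be an irreducible $\cL$-module, and let $X\neq0$ be an eigenspace of $e$ in $V$ with $\cL^+X=0$. Then $X$ is irreducible over $\cL^0$, and $V\cong L(X)$.
\end{lem}
\begin{proof}
If $X'\subseteq X$ is a non-zero $\cL^0$-submodule, then $V=U(\cL^-)X'$ by the PBW theorem. Comparing eigenvalues of $e$ gives $X'=X$. Thus $V$ is an irreducible quotient of the module induced from $X$.
\end{proof}

\subsection{Modules of Tensor Fields}\label{known}
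Let $E$ be an $\fa$-module, $F$ a $\fgl_\ell$-module and $\alpha\in\CC^\ell$. The $\tau(\fa,\ell)$-module $T(E,F,\alpha)$ is the space $E\otimes F\otimes A$, on which $\cZ$ acts as zero and
\begin{align*}
x(s)\,(v\otimes w\otimes t^r)&=xv\otimes w\otimes t^{r+s},\\
t^sd_i\,(v\otimes w\otimes t^r)&=v\otimes\Big(\alpha_i+r_i+\sum_js_jE_{ji}\Big)w\otimes t^{r+s}.
\end{align*}
Here the $E_{ji}$ are the matrix units. We write $\CC$ for the trivial $\fa$-module. The modules $\Omega^k(\alpha)=T(\CC,\bigwedge^k\CC^\ell,\alpha)$ are linked by the de Rham homomorphisms
\[
\pi_k:\Omega^k(\alpha)\to\Omega^{k+1}(\alpha),\qquad w\otimes t^r\mapsto\big((\alpha+r)\wedge w\big)\otimes t^r .
\]

\begin{dfn}\label{list}
Let $\cC(\fa,\ell)$ be the following list of $\tau(\fa,\ell)$-modules, where $E$ and $F$ are finite-dimensional and irreducible, and $\alpha\in\CC^\ell$:
\begin{enumerate}
\item[(a)] $T(E,F,\alpha)$, with $E$ non-trivial;
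\item[(b)] $T(\CC,F,\alpha)$, with $F\not\cong\bigwedge^k\CC^\ell$ for $0\leqslant k\leqslant\ell$;
\item[(c)] $\pi_k(\Omega^k(\alpha))$, with $0\leqslant k<\ell$.
\end{enumerate}
\end{dfn}

For each of these modules, every non-zero point of $\alpha+\ZZ^\ell$ is a weight. The two theorems that we quote hold for all $\ell\geqslant1$.

\begin{thm}[Eswara Rao \cite{E}, Billig \cite{B2}]\label{jet}
Let $X\neq 0$ be a Harish-Chandra $\cW$-module that is also a unital module over the associative algebra $A$, with $y(av)=y(a)v+a(yv)$ for $y\in\cW$, $a\in A$, $v\in X$. Suppose that no non-zero proper subspace is stable under both actions. Then $X\cong T(\CC,F,\alpha)$ for some $\alpha$ and some finite-dimensional irreducible $F$, with $A$ acting by multiplication.
\end{thm}

\begin{thm}[{Billig--Futorny \cite[Theorem 5.4]{BF}}]\label{witt}
Every non-trivial irreducible cuspidal $\cW$-module is isomorphic to a module of type \textup{(b)} or \textup{(c)} in Definition \ref{list}.
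\end{thm}

\section{Irreducible Cuspidal Modules}\label{cusp}

In this section we classify the irreducible cuspidal modules over $\tau(\fa,\ell)$ under the assumption
\begin{equation}\label{H}
\ell\geqslant2,\quad\text{or}\quad\fa\text{ has central elements }p,q\text{ with }(p|p)=0\text{ and }(p|q)=1.
\end{equation}
The second alternative is needed for the tops of highest weight type modules when $n=1$.

\subsection{Commuting Operators}

\begin{lem}\label{diff}
Let $\partial$ be a derivation of a commutative $\CC$-algebra $R$.
\begin{enumerate}
\item If $x^k=0$, then $(\partial x)^{k^2}=0$.
\item If $ab$ is nilpotent and $\partial b=a$, then $a$ is nilpotent.
\end{enumerate}
\end{lem}
\begin{proof}
By the Leibniz rule, $0=\partial^k(x^k)\equiv k!\,(\partial x)^k$ modulo $xR$. This gives (1). For (2), apply (1) to $ab$ and use $a^3=a\,\partial(ab)-(\partial a)\,ab$.
\end{proof}

Let $\cL$ be $\tau(\fa,\ell)$ or $\cW\ltimes(\fa\otimes A)$. Let $X$ be an irreducible $\cL$-module that is cuspidal, with multiplicities at most $M$. Given a graded abelian ideal $\mathfrak i$ of $\cL$, let $R\subseteq\End X$ be the unital algebra generated by its image. Then $R=\bigoplus_rR_r$ is commutative and $\ZZ^\ell$-graded, and each $y\in\cL$ acts on it by the derivation $[y,\cdot\,]$. We use the same notation for elements of $\mathfrak i$ and their images in $R$.

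\begin{lem}\label{comm}
With this notation, the following hold.
\begin{enumerate}
\item If $I\subseteq R$ is a subspace with $[\cL,I]\subseteq I$ and $I^k=0$ for some $k$, then $I=0$.
\item Every $x\in R_0$ is a scalar plus a nilpotent element. Hence $[y,x]$ is nilpotent for all $y\in\cL$.
\item Let $Y\subseteq R$ be a subspace, and let $a,b\in Y$ satisfy $Y\subseteq[\cL,a]\cap[\cL,b]$. If $ab$ is nilpotent, then $Y^k=0$ for some $k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The subspace $IX$ is a submodule, and it is proper because $I^k=0$.

(2) Let $c$ be an eigenvalue of $x$ on a non-zero weight space, and put $z=x-c$. For $y\in\cL$ we have
\[
z^{k+1}y=yz^{k+1}-(k+1)[y,z]z^k .
\]
So $\bigcup_k\ker z^k$ is a non-zero submodule, and equals $X$. As $z$ preserves the weight spaces, $z^M=0$. The last assertion follows from Lemma \ref{diff}(1).

(3) Since $a\in[\cL,b]$, Lemma \ref{diff}(2) gives $a^j=0$ for some $j$. Since $Y\subseteq[\cL,a]$, Lemma \ref{diff}(1) gives $x^{j^2}=0$ for every $x\in Y$. By polarization, any product of $j^2$ elements of $Y$ vanishes.
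\end{proof}

\subsection{Vanishing of $\cZ$}

\begin{thm}\label{centre}
Assume \eqref{H}. Then $\cZ$ acts as zero on every irreducible cuspidal $\tau(\fa,\ell)$-module.
\end{thm}
\begin{proof}
Suppose first that $\ell\geqslant2$, and take $\mathfrak i=\cZ$. Fix $j$, choose $i\neq j$, and write $z(r)=t^rK_j$. By \eqref{b3},
\[
[t_jd_j,z(r)]=(r_j+1)\,z(r+e_j),\qquad[t^sd_i,z(r)]=r_i\,z(r+s).
\]
Put $a=z(e_i+2e_j)$ and $b=z(-e_i-e_j)$. The first formula gives
\[
[\,t_jd_j,\ z(e_i+e_j)\,z(-e_i-e_j)\,]=2ab,
\]
so $ab$ is nilpotent by Lemma \ref{comm}(2). The second gives $[Ad_i,a]=[Ad_i,b]=AK_j$. By Lemma \ref{comm}(3), some power of $AK_j$ vanishes in $R$. This holds for each $j$, so some power of $\cZ=\sum_jAK_j$ vanishes in $R$. Now apply Lemma \ref{comm}(1).

If $\ell=1$, then $\cZ=\CC K_1$ is central. Take $\mathfrak i=(p\otimes A)\oplus\CC K_1$. By \eqref{b1},
\[
[\,q(-1),[\,q(1),p(1)p(-1)\,]\,]=[\,q(-1),p(1)K_1\,]=-K_1^2 .
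\]
So $K_1$ is nilpotent by Lemmas \ref{comm}(2) and \ref{diff}(1), and it is zero by Lemma \ref{comm}(1).
\end{proof}

\subsection{Action of the Currents}

\begin{prop}\label{abelian}
Let $\fh$ be a finite-dimensional abelian Lie algebra. Let $X$ be an irreducible cuspidal module over $\cW\ltimes(\fh\otimes A)$ with $(\fh\otimes A)X\neq0$. Then $X\cong T(\CC_\Lambda,F,\alpha)$, where $\CC_\Lambda$ is the one-dimensional $\fh$-module given by some $0\neq\Lambda\in\fh^*$, and $F$ is finite-dimensional and irreducible.
\end{prop}
\begin{proof}
Take $\mathfrak i=\fh\otimes A$, and choose $h\in\fh$ with $(h\otimes A)X\neq0$. For $r\neq0$ we have $[\cW,h(\pm r)]=h\otimes A$. By parts (3) and (1) of Lemma \ref{comm}, $h(r)h(-r)$ is not nilpotent. By part (2) it is then a unit of $R$. Thus $h(r)$ is a unit of $R$ for every $r\neq0$.

The nilradical $I$ of $R$ is stable under $\cL$ by Lemma \ref{diff}(1), and in particular it is graded. Since $R$ has a unit in each degree, $I=I_0R$. The elements of $I_0$ are commuting nilpotent operators preserving spaces of dimension at most $M$, so $I_0^M=0$. Hence $I^M=0$, and $I=0$ by Lemma \ref{comm}(1). It follows that $R_0=\CC$, and that $R_r$ is spanned by $\prod_jh(e_j)^{r_j}$.

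Put $\theta_{i,s}=h(e_i+s)h(e_i)^{-1}\in R_s$. Since $[t^sd_i,h(e_j)]=\delta_{ij}h(e_i+s)$, the Leibniz rule gives
\begin{equation}\label{leib}
[t^sd_i,x]=r_i\,\theta_{i,s}\,x\qquad(x\in R_r).
\end{equation}
For $x=h(r)$, this says that $h(r+s)=\theta_{i,s}h(r)$ whenever $r_i\neq0$. Taking $r=(1,\dots,1)$ shows that $\theta_s:=\theta_{i,s}$ does not depend on $i$. So $h(r+s)=\theta_sh(r)$ for all $r\neq0$ and all $s$. Using this with $r\notin\{0,-s\}$, we get $\theta_{s+s'}=\theta_s\theta_{s'}$ and $\theta_0=1$. Therefore $t^s\mapsto\theta_s$ is an algebra isomorphism $A\to R$, and by \eqref{leib} it commutes with the action of $\cW$.

Any $h'\in\fh$ satisfies $h'(r)=c(r)\theta_r$ for some scalars $c(r)$. Bracketing with $t^sd_i$ gives $r_ic(r+s)=r_ic(r)$ for all $i,r,s$, so $c$ is a constant $\Lambda(h')$. Thus $\fh\otimes A$ acts through $\Lambda\neq0$ and the action of $A$. In particular $X$ satisfies the hypotheses of Theorem \ref{jet}, which finishes the proof.
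\end{proof}

\begin{thm}\label{cuspidal}
Assume \eqref{H}. Every non-trivial irreducible cuspidal $\tau(\fa,\ell)$-module $X$ is isomorphic to a member of $\cC(\fa,\ell)$.
\end{thm}
\begin{proof}
By Theorem \ref{centre}, $X$ is a module over $\cL=\cW\ltimes(\fa\otimes A)$. Fix a triangular decomposition $\fa=\fn_-\oplus\fh\oplus\fn_+$. Let $e\in\fh$ be the sum of the positive coroots, so that
\[
\cL^\pm=\fn_\pm\otimes A,\qquad\cL^0=\cW\ltimes(\fh\otimes A).
\]
The element $e$ is zero or is the semisimple element of a principal $\mathfrak{sl}_2$-triple in $\fa$. Each $X_\mu$ is an $\fa$-module of bounded dimension. Hence $e$ is diagonalizable on $X$, and its eigenvalues form a finite set of integers symmetric about $0$. Let $X^+$ be the eigenspace of the largest one. By Lemma \ref{top}, $X^+$ is an irreducible cuspidal $\cL^0$-module and $X\cong L(X^+)$.

If $\fh\otimes A$ kills $X^+$, then the largest eigenvalue is $0$. So $X=X^+$ and $\fa\otimes A$ kills $X$. Theorem \ref{witt} now applies.

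Otherwise $X^+\cong T(\CC_\Lambda,F,\alpha)$ with $\Lambda\neq0$, by Proposition \ref{abelian}. A non-zero weight vector of $X^+$ generates a finite-dimensional $\fa$-module $E$ of highest weight $\Lambda$, which is irreducible and non-trivial. Put $T=T(E,F,\alpha)$. The top eigenspace of $e$ in $T$ is $T^+=E^{\fn_+}\otimes F\otimes A\cong X^+$. It generates $T$, and it meets every non-zero submodule because $\fn_+$ acts nilpotently. Hence $T$ is irreducible, and $T\cong L(X^+)\cong X$ by Lemma \ref{top}.
\end{proof}

\section{Highest Weight Type Modules}\label{hw}

Apply the construction preceding Lemma \ref{top} to $\cL=\tau$ and $e=d_0$. This gives a decomposition $\tau=\tau^-\oplus\tau^0\oplus\tau^+$ by the sign of $r_0$, and a module $L(X)$ for each irreducible $\tau^0$-module $X$. (The element $d_0$ is central in $\tau^0$ and $X$ has countable dimension, so $d_0$ is a scalar on $X$.) The twists $L(X)^B$, with $B\in GL(n+1,\ZZ)$, are the modules \emph{of the highest weight type}.

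Let $\fg^\sharp=\fg\oplus\CC p\oplus\CC q$, where $p$ and $q$ are central and orthogonal to $\fg$, with $(p|p)=(q|q)=0$ and $(p|q)=1$.

\begin{prop}\label{levi}
We have $\tau^0\cong\tau(\fg^\sharp,n)$. Consequently every non-trivial irreducible cuspidal $\tau^0$-module is isomorphic to a member of $\cC(\fg^\sharp,n)$.
\end{prop}
\begin{proof}
For $r_0=0$, put $p(r)=t^rK_0$ and $q(r)=t^rd_0$. The relations defining $\cZ$ in these degrees do not involve $K_0$. So $\tau^0$ is the direct sum of $\tau(\fg,n)$, in the variables $t_1,\dots,t_n$, and the space with basis $\{p(r),q(r)\}$. For $r_0=s_0=u_0=0$, formulas \eqref{b3} and \eqref{b4} give
\begin{gather*}
[q(r),p(s)]=K(r,r+s),\\
[D(u,r),p(s)]=(u\cdot s)\,p(r+s),\qquad[D(u,r),q(s)]=(u\cdot s)\,q(r+s).
\end{gather*}
All other brackets involving $p(s)$ or $q(s)$ vanish. These are the relations of $\tau(\fg^\sharp,n)$. This algebra satisfies \eqref{H} for every $n\geqslant1$, so Theorem \ref{cuspidal} applies.
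\end{proof}

\section{Irreducible Non-Cuspidal Modules}\label{noncusp}

In this section $V$ is an irreducible Harish-Chandra $\tau$-module that is not cuspidal. Its weights lie in a coset $\lambda+\Gamma$, and we write $m(\mu)=\dim V_\mu$. Our aim is the following.

\begin{thm}\label{dichotomy}
$V\cong L(X)^B$ for some irreducible cuspidal $\tau^0$-module $X$ and some $B\in GL(n+1,\ZZ)$.
\end{thm}

\subsection{Annihilating Degrees}
For $v\in V$ put
\[
S(v)=\{s\in\Gamma:\tau_sv=0\},\qquad S(V)=\bigcup_{v\neq0}S(v).
\]
By Lemma \ref{bracket},
\begin{equation}\label{sum}
r,s\in S(v),\ r\neq s\quad\Longrightarrow\quad r+s\in S(v).
\end{equation}

Fix $r\in\Gamma$, and consider the vectors $v$ with the following property: for each $a\in\Gamma$, we have $a+kr\in S(v)$ for all sufficiently large $k$. They form a submodule, because
\[
\tau_{a+kr}\,\tau_b\,v\subseteq\tau_b\,\tau_{a+kr}\,v+\tau_{a+b+kr}\,v .
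\]
So if one non-zero vector has this property, then all vectors do. In that case we call $r$ \emph{deep}. Positive multiples of a deep element are deep. The element $0$ is not deep, since $V$ is non-trivial.

\begin{lem}\label{deep}
\begin{enumerate}
\item There is a deep element.
\item If $r$ is deep and $s\in S(V)$, then $r+s$ is deep.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\Delta=\{0,\pm e_0,\dots,\pm e_n\}$. As $m$ is unbounded, there is $r\in\Gamma$ with $|r|>3$ and $m(\lambda-r)>N\sum_{b\in\Delta}m(\lambda+b)$. The action map
\[
V_{\lambda-r}\longrightarrow\bigoplus_{b\in\Delta}\Hom(\tau_{r+b},V_{\lambda+b})
\]
then kills some $v\neq0$. In other words, $r+\Delta\subseteq S(v)$.

Given $a\in\Gamma$ and $k\geqslant|a|+2$, write $a+kr=\sum_{i=1}^k(r+b_i)$ with $b_i\in\Delta$, $b_1=e_0$ and $b_2=-e_0$. The first two summands are distinct. For $j\geqslant2$, the $j$-th partial sum has norm at least $j(|r|-1)>|r|+1$, so it differs from the next summand. Repeated use of \eqref{sum} gives $a+kr\in S(v)$.

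(2) We may assume $s\neq0$. Choose $v\neq0$ with $s\in S(v)$. By \eqref{sum},
\begin{equation}\label{ray}
c\in S(v),\ c\notin\QQ s\quad\Longrightarrow\quad c+ks\in S(v)\ \text{ for all }k\geqslant0 .
\end{equation}
Let $a\in\Gamma$. Unless both $a$ and $r$ lie in $\QQ s$, we can apply \eqref{ray} to $c=a+kr$ for all large $k$, and we get $a+k(r+s)\in S(v)$.

Suppose both lie in $\QQ s$. Since $n\geqslant1$ and $r$ is deep, there is $b\in S(v)\setminus\QQ s$. The case just treated gives $(a-b)+k(r+s)\in S(v)$ for large $k$. This element is congruent to $-b$ modulo $\QQ s$, so it differs from $b$. By \eqref{sum}, again $a+k(r+s)\in S(v)$.
\end{proof}

\begin{prop}\label{half}
There is a non-zero linear form $f$ on $\RR^{n+1}$ that is non-negative on $S(V)$. For any such $f$, and all $\mu\in\lambda+\Gamma$ and $s\in\Gamma$,
\begin{equation}\label{mono}
f(s)<0\quad\Longrightarrow\quad m(\mu)\leqslant N\,m(\mu+s).
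\end{equation}
\end{prop}
\begin{proof}
Suppose there is no such form. Then the convex cone generated by $S(V)$ is all of $\RR^{n+1}$. Let $r$ be deep. By Carath\'eodory's theorem, $-r$ is a non-negative combination of linearly independent elements of $S(V)$, and the coefficients are then rational. So $kr+s_1+\dots+s_j=0$ for some $k\geqslant1$ and $s_i\in S(V)$. By Lemma \ref{deep}(2), $0$ is deep, which is false.

If $f(s)<0$, then $s\notin S(V)$. So the action map $V_\mu\to\Hom(\tau_s,V_{\mu+s})$ is injective, which gives \eqref{mono}.
\end{proof}

Fix such an $f$, and define the \emph{height} of $\mu\in\lambda+\Gamma$ by $\hgt\mu=f(\mu-\lambda)$.

\subsection{The Dual Module}

\begin{prop}\label{above}
The supremum $c$ of the heights of the weights of $V$ is finite. Every point of $\lambda+\Gamma$ of height less than $c$ is a weight, and $m$ is bounded on the points of height greater than $c-1$.
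\end{prop}
\begin{proof}
The restricted dual $V^\vee=\bigoplus_\mu V_\mu^*$ is also an irreducible non-cuspidal Harish-Chandra module. By Proposition \ref{half}, there is a non-zero linear form $g$ that is non-positive on $S(V^\vee)$. If $g(s)>0$, then $\tau_s$ kills no non-zero element of $V_{\mu+s}^*$. This means that
\begin{equation}\label{onto}
g(s)>0\quad\Longrightarrow\quad V_{\mu+s}=\tau_sV_\mu\quad\Longrightarrow\quad m(\mu+s)\leqslant N\,m(\mu).
\end{equation}

We claim that $g$ is a positive multiple of $f$. If not, the open cone $\{f<0<g\}$ is non-empty and so contains some $w\in\Gamma$. Given $\mu\in\lambda+\Gamma$, choose $k\geqslant 1$ with $f(\lambda+kw-\mu)<0$. Then \eqref{mono} and \eqref{onto} give
\[
m(\mu)\leqslant N\,m(\lambda+kw)\leqslant N^2m(\lambda).
\]
So $V$ is cuspidal, a contradiction. This proves the claim.

Let $r$ be deep, and choose $a\in\Gamma$ with $f(a)<0$. For large $k$ we have $a+kr\in S(V)$, so $f(r)>0$, and hence $g(r)>0$. As $V_\lambda$ is finite-dimensional, $\tau_{kr}V_\lambda=0$ for some $k\geqslant1$. By \eqref{onto}, $V_{\lambda+kr}=0$. By \eqref{mono}, no weight has height greater than $kf(r)$. Thus $c$ is finite.

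The other two assertions follow from \eqref{mono}, which says that $m(\mu)\leqslant N\,m(\mu')$ whenever $\hgt\mu'<\hgt\mu$.
\end{proof}

\subsection{Rationality of the Half-Space}

\begin{lem}\label{growth}
Let $0\neq r\in\Gamma$, and let $\mu\notin\CC r$ be a weight of $V$ with $V_{\mu+jr}=0$ for all $j\geqslant1$. Then $m(\mu-kr)\geqslant k$ for all $k\geqslant1$.
\end{lem}
\begin{proof}
Choose $u,w\in\CC^{n+1}$ with $u\cdot r=0$, $u\cdot\mu=1$ and $w\cdot r=1$. Put $I_j=D(u,jr)$ and $L_j=D(w,jr)$. Since $u\cdot r=0$, the cocycle in \eqref{b4} does not contribute to the brackets
\[
[I_i,I_j]=0,\qquad[L_i,I_j]=jI_{i+j}.
\]
Take $0\neq v\in V_\mu$. Then $I_0v=v$, and $I_jv=L_jv=0$ for $j\geqslant1$.

We claim that $P(I_{-1},I_{-2},\dots)v\neq0$ for every non-zero polynomial $P(x_1,x_2,\dots)$. Otherwise take a counterexample $P$ of least degree. It is not constant, so let $j$ be the largest index such that $x_j$ occurs in $P$. Then
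\[
0=L_jP(I_{-1},I_{-2},\dots)v=-j\,\frac{\partial P}{\partial x_j}(I_{-1},I_{-2},\dots)v,
\]
and $\partial P/\partial x_j$ is a counterexample of smaller degree. This proves the claim. In particular, the $k$ vectors $I_{-j}I_{-1}^{k-j}v\in V_{\mu-kr}$, for $1\leqslant j\leqslant k$, are linearly independent.
\end{proof}

\begin{prop}\label{rational}
The subgroup $f(\Gamma)$ of $\RR$ is cyclic.
\end{prop}
\begin{proof}
If not, it is dense. By Proposition \ref{above}, there is an integer $k$ such that $m<k$ at all points of height greater than $c-1$. Choose $r\in\Gamma$ with $0<(k+1)f(r)<1$. Heights are dense in $\RR$, whereas the points of $(\lambda+\Gamma)\cap\CC r$ have a discrete set of heights. So there is $\mu\in\lambda+\Gamma$ with
\[
\mu\notin\CC r,\qquad c-f(r)<\hgt\mu<c .
\]
By Proposition \ref{above}, $\mu$ is a weight, and $\mu+jr$ is not a weight for $j\geqslant1$. Lemma \ref{growth} gives $m(\mu-kr)\geqslant k$. But $\hgt(\mu-kr)>c-(k+1)f(r)>c-1$, a contradiction.
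\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
By Proposition \ref{rational}, we may rescale $f$ so that $f(\Gamma)=\ZZ$. After a change of co-ordinates, $f(r)=r_0$. Heights are now integers, and by Proposition \ref{above} some weight has the largest height. Let $X$ be the sum of the weight spaces of that height. It is a non-zero eigenspace of $d_0$ killed by $\tau^+$, and it is cuspidal by Proposition \ref{above}. By Lemma \ref{top}, $X$ is irreducible over $\tau^0$ and $V\cong L(X)$.
\end{proof}

\section{The Classification Theorems}\label{final}

Below, $E$ and $F$ always denote finite-dimensional irreducible modules. For a $\fg$-module $E$ and $a,b\in\CC$, let $E_{a,b}$ be the $\fg^\sharp$-module on which $p=K_0$ acts by $a$ and $q=d_0$ acts by $b$. Every finite-dimensional irreducible $\fg^\sharp$-module has this form.

\begin{thm}\label{main1}
Let $V$ be a non-trivial irreducible Harish-Chandra module over $\tau$.
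\begin{enumerate}
\item $V$ is either cuspidal or of the highest weight type, and not both.
\item If $V$ is cuspidal, then it is isomorphic to one of the following, where $F$ is a $\fgl_{n+1}$-module and $\alpha\in\CC^{n+1}$:
\begin{enumerate}
\item $T(E,F,\alpha)$, with $E$ a non-trivial $\fg$-module;
\item $T(\CC,F,\alpha)$, with $F$ not an exterior power of $\CC^{n+1}$;
\item $\pi_k(\Omega^k(\alpha))$, with $0\leqslant k\leqslant n$.
\end{enumerate}
\item If $V$ is of the highest weight type, then $V\cong L(X)^B$ with $B\in GL(n+1,\ZZ)$ and $X$ in $\cC(\fg^\sharp,n)$. Thus $X$ is an irreducible quotient of $T(E_{a,b},F,\alpha)$ for some $\fg$-module $E$, some $\fgl_n$-module $F$, and some $a,b\in\CC$ and $\alpha\in\CC^n$. It is the whole of this module unless $E_{a,b}$ is trivial and $F$ is an exterior power of $\CC^n$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (2) is Theorem \ref{cuspidal} with $\ell=n+1\geqslant2$. It shows that the weights of a cuspidal $V$ include all non-zero points of a coset of $\Gamma$. The weights of a module of the highest weight type lie in a half-space of such a coset. So $V$ cannot be of both kinds, and Theorem \ref{dichotomy} completes the proof of (1).

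In (3), $V$ is not cuspidal by (1). Hence $V\cong L(X)^B$ with $X$ irreducible and cuspidal, by Theorem \ref{dichotomy}. The module $X$ is non-trivial because $V$ is, and Proposition \ref{levi} applies.
\end{proof}

We have allowed any reductive $\fg$, so the case $\fg=0$ gives the following.

\begin{thm}\label{main2}
Let $V$ be a non-trivial irreducible Harish-Chandra module over $\Vir$.
\begin{enumerate}
\item $V$ is either cuspidal or of the highest weight type, and not both.
\item If $V$ is cuspidal, then it is isomorphic to a module in \textup{(2)(b)} or \textup{(2)(c)} of Theorem \ref{main1}.
\item If $V$ is of the highest weight type, then $V\cong L(X)^B$, where $B\in GL(n+1,\ZZ)$ and $X$ is an irreducible quotient of $T(\CC_{a,b},F,\alpha)$ for some $\fgl_n$-module $F$, some $a,b\in\CC$ and some $\alpha\in\CC^n$.
\end{enumerate}
\end{thm}

\begin{rmk}
These are the main theorems of \cite[Section 7]{P}. Let $E$ have highest weight $\lambda_1$. Let $F$ have highest weight $\lambda_2$ for the special linear subalgebra, with the identity matrix acting by $c$. Then $T(E,F,\alpha)$ is the module called $V(c,\lambda_1,\lambda_2,\alpha)$ there, and $X$ in part (3) is $V'(a,b,c,\lambda_1,\lambda_2,\alpha)$. The modules $\Omega^{n+1}(\alpha)$ with $\alpha\notin\ZZ^{n+1}$, listed separately in \cite{P}, equal $\pi_n(\Omega^n(\alpha))$. The converse fact that the modules in part (3) have finite-dimensional weight spaces comes from \cite{BB,BZ}. It is not part of the statements above and was not used.
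\end{rmk}

\begin{rmk}
Taking $\fg$ abelian covers the higher-dimensional Heisenberg--Virasoro algebras discussed at the end of \cite{P}. Also, $\cW_{n+1}$ is a quotient of $\Vir$, and Section \ref{noncusp} uses neither Theorem \ref{jet} nor Theorem \ref{witt}. So that section reproves, independently of \cite{LZ}, the theorem of \cite{MZ} that irreducible non-cuspidal Harish-Chandra $\cW_{n+1}$-modules are of the highest weight type for $n\geqslant1$.
\end{rmk}

\end{document}
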